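\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb C}
\newcommand{\Po}{\mathcal P}

\title[Bernstein Type Inequalities on Graphs of Entire Maps]{A Short Proof of Bernstein Type Inequalities on Graphs of Entire Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of Brudnyi's Bernstein type inequalities for polynomials restricted to graphs of entire maps. For a curve in $\Co^{m+1}$ defined by $m$ entire functions of regular and separated growth, the proof also lowers the exponent from $k^{2^m+o(1)}$ to $k^{m+1+o(1)}$. The power $m+1$ cannot be improved.
\end{abstract}

\maketitle

\section{Formulation of Main Results}

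\subsection{}
The growth of a polynomial along a transcendental graph controls the number of its zeros there and leads to inequalities of Markov and Remez type. For this subject and its Diophantine applications see, e.g., \cite{B1,B2,BS,CP1,CP2,CY,R,T}.

Let $\Po_k(\Co^N)$ be the space of holomorphic polynomials of degree at most $k$. For a holomorphic map $f:\Co^n\to\Co^m$ and a polynomial $p$ on $\Co^{n+m}$ we write $p_f(z):=p(z,f(z))$. Following \cite{B2}, we say that the graph $\Gamma_f$ admits the \emph{Bernstein type inequality of exponent} $\mu:\mathbb N\to\mathbb R_+$ if for every $r>0$ there is $C(r)\ge1$ such that
\begin{equation}\label{bern}
\max_{|z|\le er}|p_f|\le C(r)^{\mu(k)}\max_{|z|\le r}|p_f|,
\qquad p\in\Po_k(\Co^{n+m}),\quad k\in\mathbb N.
\end{equation}
(Here $|z|$ is the Euclidean norm. In \cite{B2} the degree is exactly $k$. The two definitions agree, as one sees from $p+\delta z_1^k$ with $\delta\to0$.) An exponent $\mu$ is \emph{optimal} if every exponent for $\Gamma_f$ is bounded below by a positive multiple of $\mu$.

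Coman and Poletsky \cite{CP2} obtained the bound $k^2$, along a sequence of degrees, for univariate entire functions of finite positive order. Their proof uses the Ahlfors theory of covering surfaces. Brudnyi \cite{B1} treated all orders and dimensions by means of Cartan type minimum modulus estimates and bounds for valency. Building on \cite{B1}, he then found exponents of polynomial growth for a class of curves in $\Co^{m+1}$ \cite[Th.\,1.8]{B2}. We prove this theorem in a sharper form, together with its companions \cite[Ths.\,1.5,\,1.7]{B2}. No result of these papers is used. The other topics of \cite{B2} (general properties of exponents, exponential maps, examples) are not discussed here.

\subsection{}
For an entire function $g$ on $\Co^n$ we set
\[
\|g\|_t:=\max_{|z|\le e^t}|g(z)|,\qquad \phi_g(t):=\ln\|g\|_t,\qquad t\in\mathbb R.
\]
The order of a nonconstant $g$ is $\rho_g:=\varlimsup_{t\to\infty}t^{-1}\ln\phi_g(t)$. The class $\mathscr C$ of \cite{B2} consists of the nonpolynomial entire functions $f$ of the following two kinds.
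\begin{itemize}
\item[(I)] $\rho_f<\infty$ and
\[
\varlimsup_{t\to\infty}\frac{\phi_f(t+1)-\phi_f(t)}{\phi_f(t)-\phi_f(t-1)}<\infty.
\]
\item[(II)] $\rho_f=\infty$ and there is a convex increasing function $\psi$ on $\mathbb R$ with
\[
\lim_{t\to\infty}\frac{\ln\psi(t)}{\ln\phi_f(t)}=1,\qquad
\lim_{t\to\infty}t^2\Bigl(\frac1{\ln\psi(t)}\Bigr)'=0,
\]
the last limit being taken over the points where $\psi'$ exists.
\end{itemize}

\begin{Th}\label{main}
Let $f_1,\dots,f_m\in\mathscr C$ be functions on $\Co^n$ with $\rho_{f_1}\le\dots\le\rho_{f_m}$. Assume that for $1\le j\le m-1$,
\begin{align}
\lim_{t\to\infty}\frac{\bigl(\phi_{f_j}(t)-\phi_{f_j}(t-1)\bigr)^2}{\phi_{f_{j+1}}(t)-\phi_{f_{j+1}}(t-1)}&=0
&&\text{if }\ \rho_{f_{j+1}}<\infty,\label{sep1}\\
\varlimsup_{t\to\infty}\frac{\ln\phi_{f_j}(t)}{\ln\phi_{f_{j+1}}(t-1)}&<\frac12
&&\text{if }\ \rho_{f_j}=\infty.\label{sep2}
\end{align}
Then the graph of $f=(f_1,\dots,f_m)$ admits the Bernstein type inequality of exponent $k^{m+1+\varepsilon(k)}$, where $\varepsilon\ge0$ decreases to zero, and $\varepsilon=0$ if all the orders are finite.

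Moreover, every exponent $\mu$ for $\Gamma_f$ satisfies $\mu(k)\ge ck^{1+m/n}$ for some $c>0$. In particular, $k^{m+1}$ is optimal if $n=1$ and all the orders are finite.
\end{Th}

For $n=1$ the hypotheses are exactly those of \cite[Th.\,1.8]{B2}, where the exponent is $k^{2^m+\varepsilon(k)}$. Since $m+1\le2^m$, and any majorant of an exponent is an exponent, that theorem follows. We have not found the power $m+1$ for this class, with $m\ge2$, in the literature.

The next result contains \cite[Th.\,1.7]{B2}, which is the case where all $m_i=1$.

\begin{Th}\label{prod}
Let the maps $f^i:\Co^{n_i}\to\Co^{m_i}$, $1\le i\le l$, satisfy the hypotheses of Theorem \ref{main}, and let $\bar m:=\max_i m_i$. Let $P$ and $Q$ be polynomial automorphisms of $\Co^{n_1+\dots+n_l}$ and $\Co^{m_1+\dots+m_l}$, respectively. Then the graph of
\[
F_{P,Q}:=Q\circ(f^1\times\dots\times f^l)\circ P
\]
admits the Bernstein type inequality of exponent $k^{\bar m+1+\varepsilon(k)}$, where $\varepsilon\ge0$ decreases to zero. If all coordinates of all $f^i$ have finite order, then $\varepsilon=0$. If, in addition, all $n_i=1$, then this exponent is optimal.
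\end{Th}

Without any regularity of growth, the same method gives \cite[Th.\,1.5]{B2}; see also \cite[Cor.\,2.10]{B1}.

\begin{Th}\label{any}
The graph of every nonpolynomial entire function on $\Co^n$ admits the Bernstein type inequality of an exponent $\mu$ with
\[
1+\frac1n\le\varliminf_{k\to\infty}\frac{\ln\mu(k)}{\ln k}\le2.
\]
\end{Th}

\subsection{}
All three upper bounds come from Theorem \ref{key}, which takes the place of the main theorem of \cite{B1} and of its consequence \cite[Th.\,A]{B2}. Its proof uses only the Poisson kernel, an average over a circle, and Lagrange interpolation.

Several ideas are borrowed. Comparing a polynomial on the graph with its restrictions to horizontal slices that meet the graph often goes back to \cite{CP1,CP2} and \cite{B1}. Adjoining the functions $f_j$ one at a time on shrinking balls is the scheme of \cite{B2}, and the dimension count for the lower bounds is taken from there too. Lemma \ref{poisson} is a variant of two classical facts of Nevanlinna theory, Cartan's identity and the comparison of the maximum modulus with the characteristic; see \cite[Ch.\,1]{H}. Section 5 uses Borel's growth lemma, whose short proof is included.

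The simplification has two sources. First, we work with spherical means of $\ln|g|$ instead of zeros. These means are additive under multiplication, so we need no information on the position of zeros and no minimum modulus estimate. Second, for degree $k$ we need only $k+1$ good slices, which can be picked on circles far apart from each other. As a result, adjoining a function essentially multiplies the exponent by $k$, whereas in \cite{B2} it squares the exponent.

\section{Auxiliary Results}

\subsection{}
Let $g\not\equiv0$ be entire. By Hadamard's three circle theorem, applied on the lines through the origin, $\phi_g$ is convex and nondecreasing. Its right derivative $\nu_g$ is therefore nonnegative, nondecreasing and right continuous, and
\begin{equation}\label{conv}
(b-a)\,\nu_g(a)\le\phi_g(b)-\phi_g(a)\le(b-a)\,\nu_g(b),\qquad a<b.
\end{equation}
If $g\in\Po_k(\Co^n)$, then $\nu_g\le k$. If $g$ is not a polynomial, then $\nu_g(t)\to\infty$ by Liouville's theorem.

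Let $\sigma_t$ be the rotation invariant probability measure on the sphere $\{|z|=e^t\}$, and put
\[
J_g(t):=\int\ln|g|\,d\sigma_t.
\]
Since $\ln|g|$ is subharmonic, $J_g$ is finite and nondecreasing. Clearly $J_g\le\phi_g$ and $J_{gh}=J_g+J_h$.

\begin{Lm}\label{poisson}
Let $t\in\mathbb R$, $0<s\le1$ and $\theta:=(s/2)^{2n}$.
\begin{itemize}
\item[(a)] For every entire function $h\not\equiv0$,
\[
J_h(t+2s)-J_h(t)\le\theta^{-1}\bigl(\phi_h(t+2s)-\phi_h(t-s)\bigr).
\]
\item[(b)] For every nonconstant entire function $f$ and every $R\ge\|f\|_t$ there is $w\in\Co$ with $|w|=R$ such that
\[
J_{f-w}(t+2s)-J_{f-w}(t)\ge\theta\bigl(\phi_f(t+s)-\ln R\bigr).
\]
\end{itemize}
\end{Lm}

\begin{proof}
For $|z|\le e^{-s}$ and $|\zeta|=1$ we have $1-|z|\ge s/2$, so the Poisson kernel of the unit ball satisfies
\[
\theta\le\frac{1-|z|}{(1+|z|)^{2n-1}}\le\frac{1-|z|^2}{|z-\zeta|^{2n}}\le\frac{1+|z|}{(1-|z|)^{2n-1}}\le\theta^{-1}.
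\]
A subharmonic function $u$ is majorized by its Poisson integral. Hence, for any $\tau$, its maximum over $\{|z|\le e^{\tau-s}\}$ is at most $\theta\int u\,d\sigma_\tau$ if $u\le0$ on $\{|z|=e^\tau\}$, and at most $\theta^{-1}\int u\,d\sigma_\tau$ if $u\ge0$ there.

(a) The first bound, with $u=\ln|h|-\phi_h(t+2s)$ and $\tau=t$, gives
\[
\phi_h(t-s)-\phi_h(t+2s)\le\theta\bigl(J_h(t)-\phi_h(t+2s)\bigr)\le\theta\bigl(J_h(t)-J_h(t+2s)\bigr).
\]

(b) The mean of $\ln|a-w|$ over the circle $|w|=R$ equals $\ln R+\ln^+(|a|/R)$. The function $u:=\ln^+(|f|/R)$ vanishes for $|z|\le e^t$. So, by Fubini's theorem, the mean of $J_{f-w}(t+2s)-J_{f-w}(t)$ over this circle equals $\int u\,d\sigma_{t+2s}$. By the second bound, this is at least $\theta(\phi_f(t+s)-\ln R)$. Choose $w$ at which the value is not less than the mean.
\end{proof}

\subsection{}
We come to the main step. Set $A(s):=3(2/s)^{4n+1}$, so that $sA(s)=6\theta^{-2}$.

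\begin{Th}\label{key}
Let $f$ be an entire function and $V$ a linear space of entire functions on $\Co^n$. Suppose that $t\in\mathbb R$, $0<s\le1$, $k\in\mathbb N$ and $x\ge k$ satisfy
\[
\nu_g(t+3s)\le x\quad\text{for all }\ g\in V\setminus\{0\},\qquad \nu_f(t)\ge A(s)\,x.
\]
If $g_0,\dots,g_k\in V$ are not all zero, then $F:=\sum_{j=0}^k g_jf^j\not\equiv0$ and
\[
\nu_F(t)\le4k\,\nu_f(t+3s).
\]
\end{Th}

\begin{proof}
Put $M:=\|f\|_t$. For $i=1,\dots,k+1$ let $w_i$ be the point given by Lemma \ref{poisson}\,(b) for $R=iM$. Since $\ln i\le k\le x$, we get from \eqref{conv}
\begin{equation}\label{lower}
J_{f-w_i}(t+2s)-J_{f-w_i}(t)\ge\theta\bigl(s\nu_f(t)-x\bigr)\ge\theta(6\theta^{-2}-1)x>5x/\theta.
\end{equation}
We claim that the functions $G_i:=\sum_{j=0}^kg_jw_i^j\in V$ satisfy
\begin{equation}\label{slice}
\|G_i\|_{t-s}\le2\|F\|_{t+2s}.
\end{equation}
Suppose that this fails for some $i$, and let $h:=G_i-F$. Then
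\[
\|h\|_{t-s}>\tfrac12\|G_i\|_{t-s}>0,\qquad
\|h\|_{t+2s}\le\tfrac32\|G_i\|_{t+2s}\le\tfrac32e^{3sx}\|G_i\|_{t-s}.
\]
By Lemma \ref{poisson}\,(a),
\[
J_h(t+2s)-J_h(t)\le(3sx+\ln3)/\theta\le5x/\theta.
\]
On the other hand, $h=\sum_jg_j(w_i^j-f^j)=(f-w_i)H$ with $H$ entire. As $J_H$ is nondecreasing, \eqref{lower} shows that $J_h(t+2s)-J_h(t)>5x/\theta$. This contradiction proves \eqref{slice}.

If $F\equiv0$, then all $G_i$ vanish by \eqref{slice}. For each $z$ the polynomial $w\mapsto\sum_jg_j(z)w^j$ then has $k+1$ distinct roots, so all $g_j$ vanish. Hence $F\not\equiv0$.

Lagrange's interpolation formula for the same polynomial, evaluated at $w=f(z)$, reads
\[
F=\sum_{i=1}^{k+1}G_i\prod_{l\ne i}\frac{f-w_l}{w_i-w_l}.
\]
Here $|w_i-w_l|\ge M$. Writing $y:=\nu_f(t+3s)$, we have by \eqref{conv} and \eqref{slice}
\[
\|f-w_l\|_{t+3s}\le(k+2)Me^{3sy},\qquad \|G_i\|_{t+3s}\le2e^{4sx}\|F\|_{t+2s}.
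\]
Therefore
\begin{align*}
s\,\nu_F(t)&\le\phi_F(t+3s)-\phi_F(t+2s)\\
&\le\ln(2k+2)+4sx+k\ln(k+2)+3ksy\le8kx+3ksy.
\end{align*}
Since $sy\ge6\theta^{-2}x\ge8x$, the right-hand side is at most $4ksy$.
\end{proof}

\subsection{}
Two simple observations relate the functions $\nu_g$ to exponents. In both, $f:\Co^n\to\Co^m$ is a holomorphic map.

\begin{Lm}\label{crit}
Let $\mu\ge1$ and $T(k)\to\infty$. Suppose that $\nu_{p_f}(T(k))\le C\mu(k)$ for all large $k$ and all $p\in\Po_k(\Co^{n+m})$ with $p_f\not\equiv0$. Then $\mu$ is an exponent for $\Gamma_f$.
\end{Lm}

\begin{proof}
Given $r$, choose $k_0$ so that the hypothesis holds and $T(k)\ge\ln r+1$ for $k\ge k_0$. For any $k$ and any $p\in\Po_k(\Co^{n+m})$ with $p_f\not\equiv0$,
\[
\phi_{p_f}(\ln r+1)-\phi_{p_f}(\ln r)\le\nu_{p_f}(\ln r+1)\le C\mu(\max(k,k_0))\le C\mu(k_0)\,\mu(k).\qedhere
\]
\end{proof}

\begin{Lm}\label{count}
Suppose that $p_f\not\equiv0$ for every polynomial $p\ne0$. Then for each $a\in\Co^n$ and $k\in\mathbb N$ there is a nonzero $p\in\Po_k(\Co^{n+m})$ such that $p_f$ vanishes at $a$ to order at least
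\[
N_k:=\bigl\lfloor\bigl(k^{n+m}/(n+m)!\bigr)^{1/n}\bigr\rfloor.
\]
Every exponent $\mu$ for $\Gamma_f$ satisfies $\mu(k)\ge ck^{1+m/n}$ for some $c>0$.
\end{Lm}

\begin{proof}
Vanishing to order $N_k$ imposes at most $N_k^n<\dim\Po_k(\Co^{n+m})$ linear conditions, which gives $p$. If $g\not\equiv0$ vanishes at $0$ to order $N$, then $\|g\|_1\ge e^N\|g\|_0$ by the Schwarz lemma. Applying \eqref{bern} with $r=1$ to the polynomial found for $a=0$, and also to $z_1$, we obtain $\mu(k)\ln C(1)\ge\max(N_k,1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}
We first express the conditions defining $\mathscr C$ in terms of $\nu_f$. Asymptotic notation in the next lemma refers to $t\to\infty$.

\begin{Lm}\label{growth}
Let $f\in\mathscr C$.
\begin{itemize}
\item[(a)] If $\rho_f<\infty$, then $\nu_f(t)\asymp\phi_f(t)-\phi_f(t-1)$, $\nu_f(t+1)=O(\nu_f(t))$ and $\ln\nu_f(t)=O(t)$.
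\item[(b)] If $\rho_f=\infty$, then $\ln\nu_f(t)\sim\ln\phi_f(t)$ and $t^{-1}\ln\nu_f(t)\to\infty$. Moreover, $\ln\nu_f(t+\delta)\sim\ln\nu_f(t)$ whenever $\delta\ge0$ and $\delta\ln\nu_f(t)\to0$.
\end{itemize}
\end{Lm}

\begin{proof}
(a) Put $\Delta(t):=\phi_f(t)-\phi_f(t-1)$. By \eqref{conv} and (I), we have $\Delta(t)\le\nu_f(t)\le\Delta(t+1)=O(\Delta(t))$. This gives the first two assertions, and the third follows by iterating the second.

(b) Put $\ell:=\ln\psi$. For large $t$ the function $1/\ell$ is locally Lipschitz, tends to zero, and has derivative $o(t^{-2})$. Integrating over $[t,\infty)$ and over $[t,t+\delta]$, we find that $\ell(t)/t\to\infty$ and, for large $t$,
\[
0\le1-\frac{\ell(t)}{\ell(t+\delta)}\le\delta\,\ell(t).
\]
Thus $\ell(t+\delta)\sim\ell(t)$ whenever $\delta\ell(t)\to0$. By \eqref{conv}, for large $t$,
\[
\frac{\phi_f(t)-\phi_f(0)}{t}\le\nu_f(t)\le\frac{\phi_f(t+\delta)}{\delta}.
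\]
Take $\delta=\ell(t)^{-2}$. Since $\ln\phi_f\sim\ell$, the logarithms of both outer terms are asymptotic to $\ell(t)$. Hence $\ln\nu_f\sim\ell$, and all the assertions follow.
\end{proof}

\begin{Lm}\label{radius}
Let $f\in\mathscr C$. For all large $x$ there are $s=s(x)\in(0,1]$ and $t=t(x)$ such that $t(x)\to\infty$ as $x\to\infty$, $\nu_f(t)\ge A(s)x$, and
\[
\nu_f(t+3s)\le\begin{cases}Cx&\text{if }\rho_f<\infty,\\ x^{1+o(1)}&\text{if }\rho_f=\infty,\end{cases}
\]
where $C$ does not depend on $x$.
\end{Lm}

\begin{proof}
Take $s:=1$ in the first case and $s:=(\ln x)^{-2}$ in the second. Let $t$ be the least number with $\nu_f(t)\ge A(s)x$. Then $t\to\infty$ and $\nu_f(t-s)<A(s)x$. In the first case, Lemma \ref{growth}\,(a) gives $\nu_f(t+3)=O(\nu_f(t-1))=O(x)$. In the second case $A(s)x=x^{1+o(1)}$, so $4s\ln\nu_f(t-s)\to0$. Lemma \ref{growth}\,(b) then gives
\[
\ln\nu_f(t+3s)\sim\ln\nu_f(t-s)\le(1+o(1))\ln x.\qedhere
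\]
\end{proof}

\subsection{}
We now prove the theorem. Write $\nu_j:=\nu_{f_j}$. For $1\le j\le m-1$ and some $\eta>0$ we have
\begin{equation}\label{gap}
\begin{aligned}
&\nu_{j+1}(t)/\nu_j(t)^2\to\infty&&\text{if }\rho_{f_{j+1}}<\infty,\\
&\nu_{j+1}(t)\ge\nu_j(t)^{2+\eta}\ \text{ for large }t&&\text{if }\rho_{f_{j+1}}=\infty.
\end{aligned}
\end{equation}
Indeed, the first line follows from \eqref{sep1} and Lemma \ref{growth}\,(a). If $\rho_{f_j}=\infty$, the second follows from \eqref{sep2} and Lemma \ref{growth}\,(b). If $\rho_{f_j}<\infty=\rho_{f_{j+1}}$, it holds because $\ln\nu_j(t)=O(t)$ while $t^{-1}\ln\nu_{j+1}(t)\to\infty$.

Let $k$ be large and put $x_0:=k$. For $j=1,\dots,m$ in turn, let $s_j,t_j$ be given by Lemma \ref{radius} for $f_j$ and $x=x_{j-1}$, and set
\[
y_j:=\nu_j(t_j+3s_j),\qquad x_j:=4ky_j.
\]
By induction on $j$, as $k\to\infty$ we have $t_j\to\infty$,
\begin{equation}\label{size}
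k^j\le x_{j-1}\le\nu_j(t_j)\le y_j\le k^{j+o(1)},\qquad\text{and}\quad y_j=O(k^j)\ \text{ if }\rho_{f_j}<\infty.
\end{equation}
In particular, $\nu_j(t_j)^2\ge k^{j+1}$. By \eqref{gap}, the ratio $\nu_{j+1}(t_j)/k^{j+1}$ tends to infinity, and it is at least $k^\eta$ if $\rho_{f_{j+1}}=\infty$. Comparing with \eqref{size}, we see that $\nu_{j+1}(t_j)>y_{j+1}$ for large $k$ in either case. Since $\nu_{j+1}$ is nondecreasing, this implies
\begin{equation}\label{nest}
t_{j+1}+3s_{j+1}<t_j,\qquad1\le j\le m-1.
\end{equation}

Let $V_j$ be the space of functions $p(z,f_1(z),\dots,f_j(z))$ with $p\in\Po_k(\Co^{n+j})$. Each of them has the form $\sum_{i=0}^kg_if_j^i$ with $g_i\in V_{j-1}$. We apply Theorem \ref{key} successively for $j=1,\dots,m$, with $(V,f,t,s,x)=(V_{j-1},f_j,t_j,s_j,x_{j-1})$. At step $j$ it shows that nonzero polynomials give nonzero elements of $V_j$, and that
\[
\nu_F(t_j)\le x_j,\qquad F\in V_j\setminus\{0\}.
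\]
Its hypothesis on $V$ holds at the first step because $V_0=\Po_k(\Co^n)$. At each later step it holds by the preceding one and \eqref{nest}.

Thus $p_f\not\equiv0$ and $\nu_{p_f}(t_m)\le x_m$ for all nonzero $p\in\Po_k(\Co^{n+m})$. By \eqref{size}, $x_m=O(k^{m+1})$ if all the orders are finite. In general $x_m\le k^{m+1+o(1)}$, and we majorize the term $o(1)$ by a function $\varepsilon(k)$ decreasing to zero. Lemma \ref{crit} with $T(k)=t_m$ gives the required exponent, and Lemma \ref{count} gives the lower bound. \qed

\begin{R}
The separation of growth was used only to obtain \eqref{nest}, and $\nu_j(t_j)^{1+1/j}\ge k^{j+1}$. So the theorem remains true with the power $2$ in \eqref{sep1} replaced by $1+1/j$, and with the bound $1/2$ in \eqref{sep2} replaced by $j/(j+1)$.
\end{R}

\section{Proof of Theorem \ref{prod}}

We first free \eqref{bern} from its dependence on concentric balls. Let $B(a,r)$ denote the closed ball with centre $a$ and radius $r$.

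\begin{Lm}\label{sets}
Let $\mu$ be an exponent for the graph of $f:\Co^n\to\Co^m$. For any balls $B,B'\subset\Co^n$ there is $C\ge1$ such that
\[
\max_{B'}|p_f|\le C^{\mu(k)}\max_B|p_f|,\qquad p\in\Po_k(\Co^{n+m}),\quad k\in\mathbb N.
\]
\end{Lm}

\begin{proof}
Let $B=B(a,\delta)$, and choose $R\ge\max(|a|,\delta)$ with $B'\subset B(a,2R)$. We may assume that $g(z):=p_f(a+z)\not\equiv0$. Since $B(0,R)\subset B(a,2R)$ and $B(a,2eR)\subset B(0,e^2R)$, inequalities \eqref{conv} and \eqref{bern} give
\[
\nu_g(\ln2R)\le\phi_{p_f}(\ln R+2)-\phi_{p_f}(\ln R)\le\mu(k)\ln\bigl(C(R)C(eR)\bigr).
\]
It remains to apply \eqref{conv} to $g$ on the interval $[\ln\delta,\ln2R]$.
\end{proof}

By Theorem \ref{main}, the graphs of all $f^i$ have a common exponent $\mu(k)=k^{\bar m+1+\varepsilon(k)}$ of the stated form. Put $F:=f^1\times\dots\times f^l$, and let $d$ bound the degrees of $P^{\pm1}$ and $Q^{\pm1}$. If $\deg p\le k$, then $q(\zeta,w):=p(P^{-1}(\zeta),Q(w))$ has degree at most $dk$, and $p_{F_{P,Q}}=q_F\circ P$.

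The set $P(B(0,r))$ contains a product of balls in the spaces $\Co^{n_i}$, and $P(B(0,er))$ is contained in such a product. Apply Lemma \ref{sets} to $q_F$ in each of the $l$ groups of variables in turn, keeping the others fixed. This gives \eqref{bern} for $F_{P,Q}$ with exponent $\mu(dk)$. Since $\mu(dk)\le d^{\bar m+1+\varepsilon(1)}\mu(k)$, the function $\mu$ is an exponent as well.

Now let all $n_i=1$, and choose $i$ with $m_i=\bar m$. For large $k$, Lemma \ref{count} provides a polynomial $q$ on $\Co^{1+\bar m}$ of degree at most $k/d$ such that $q_{f^i}\not\equiv0$ vanishes to order at least $ck^{\bar m+1}$ at the $i$th coordinate of $P(0)$. Regard $q$ as a polynomial in all the variables, and put $p(z,w):=q(P(z),Q^{-1}(w))$. Then $\deg p\le k$, and $p_{F_{P,Q}}=q_F\circ P\not\equiv0$ vanishes to the same order at $0$. As in the proof of Lemma \ref{count}, every exponent is therefore bounded below by a positive multiple of $k^{\bar m+1}$. \qed

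\section{Proof of Theorem \ref{any}}

Let $f$ be nonpolynomial, and put $s(t):=(\ln\nu_f(t))^{-2}$ for large $t$. There are arbitrarily large $t$ with
\begin{equation}\label{borel}
\nu_f(t+3s(t))\le e\,\nu_f(t).
\end{equation}
Otherwise, for large $\tau_0$, the sequence $\tau_{i+1}:=\tau_i+3s(\tau_i)$ would satisfy $\ln\nu_f(\tau_i)\ge i+1$. Then $\sum s(\tau_i)<\infty$, so the $\tau_i$ would be bounded while $\nu_f(\tau_i)\to\infty$, which is impossible.

Choose $t_i\to\infty$ satisfying \eqref{borel} such that the positive integers
\[
k_i:=\bigl\lfloor\nu_f(t_i)/A(s(t_i))\bigr\rfloor=\nu_f(t_i)^{1-o(1)}
\]
increase strictly. Apply Theorem \ref{key} with $V=\Po_{k_i}(\Co^n)$, $t=t_i$, $s=s(t_i)$ and $x=k=k_i$. It shows that every nonzero $p\in\Po_{k_i}(\Co^{n+1})$ satisfies $p_f\not\equiv0$ and
\[
\nu_{p_f}(t_i)\le4ek_i\,\nu_f(t_i)=k_i^{2+o(1)}.
\]
Given $k$, take the least $i$ with $k\le k_i$, and set $T(k):=t_i$ and $\mu(k):=4ek_i\,\nu_f(t_i)$. By Lemma \ref{crit}, $\mu$ is an exponent for $\Gamma_f$, and $\ln\mu(k_i)/\ln k_i\to2$. The lower bound follows from Lemma \ref{count} with $m=1$. \qed

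\end{document}
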